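# Closed prime ideals of $H^\infty$: a counterexample to Alling's conjecture and a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alling conjectured that every nonmaximal closed prime ideal of $H^\infty$ consists of the functions vanishing on a single Gleason part. We disprove this conjecture and then determine all closed prime ideals of $H^\infty$. The main step in the classification is an identity theorem: a function vanishing on a nonempty relatively open subset of the hull of a closed prime ideal belongs to that ideal.

## 1. Introduction

Let $H^\infty$ be the algebra of bounded analytic functions on the unit disk $\mathbb D$, and let $M$ be its maximal ideal space. We identify functions with their Gelfand transforms. Write $P(m)$ for the Gleason part of $m\in M$, $Z(\mathfrak a)$ for the hull (common zero set in $M$) of an ideal $\mathfrak a$, and $I(E)$ for the ideal of functions vanishing on $E\subset M$.

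By Hoffman's theory [H], every part is a point or an analytic disk, so $I(P(m))$ is a closed prime ideal. The following conjecture dates from the early 1970s; see [GM1], [GM2] and [FM, §2.3].

**Alling's conjecture.** Every nonmaximal closed prime ideal of $H^\infty$ equals $I(P(m))$ for some nontrivial part $P(m)$.

### Previous results

Gorkin and Mortini [GM1] proved that every closed prime ideal is an intersection of maximal ideals. In [GM2] they showed that hulls of closed primes are contained in $k$-hulls of single points, and proved the conjecture for a large class of primes.

Feinstein and Mortini [FM] call a set $E\subset M$ *t-analytic* if every function of the algebra that vanishes on a nonempty relatively open subset of $E$ vanishes on $E$. They showed that $I(E)$ is then prime if $E\neq\emptyset$, and discussed whether the conjecture might have counterexamples. They also asked for which algebras the hull $Z(I(E))$ of a t-analytic set is again t-analytic, having shown that this fails for some uniform algebras [FM, §4.1].

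To my knowledge, Alling's conjecture has remained open.

### New results

**Theorem A.** Alling's conjecture is false. There is a closed prime ideal $\mathfrak p\subset H^\infty$, neither zero nor maximal, such that $I(P(m))\not\subset\mathfrak p$ for every $m\in M\setminus\mathbb D$. Its hull contains $2^{2^{\aleph_0}}$ nontrivial parts, none of which lies in the closure of any other part except $\mathbb D$.

**Theorem B.** Let $\mathfrak p$ be a closed prime ideal of $H^\infty$. If $f\in H^\infty$ vanishes on a nonempty relatively open subset of $Z(\mathfrak p)$, then $f\in\mathfrak p$.

Thus the closed primes are exactly the ideals $I(E)$ with $E$ nonempty and t-analytic. In particular, for $H^\infty$ the hull of a t-analytic set is t-analytic.

To state the classification, let $\rho$ be the pseudohyperbolic metric and put
$$
k(w,z)=1-\rho(w,z)^2=\frac{(1-|w|^2)(1-|z|^2)}{|1-\bar zw|^2}.
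$$
Let $S$ be an interpolating sequence. Its closure $\overline S$ in $M$ is the Stone–Čech compactification of $S$, so $C(\overline S)=\ell^\infty(S)$. The formula
$$
K\varphi(w)=\sum_{z\in S}k(w,z)\varphi(z)\qquad(w\in S)
$$
defines a bounded positive operator on this space. For $x\in\overline S$, let $\kappa_x$ be the Radon measure on $\overline S$ with $\int\varphi\,d\kappa_x=K\varphi(x)$.

Call a nonempty closed set $X\subset\overline S$

- *full* if $\kappa_x(X)=0$ for all $x\in\overline S\setminus X$;
- *transitive* if for any nonempty relatively open $U,V\subset X$ there is $x\in U$ with $\kappa_x(V)>0$.

Finally, put $J(X)=\bigcap_{x\in X}I(P(x))$.

**Theorem C.** For each interpolating sequence $S$, the map $X\mapsto J(X)$ is a bijection from the full transitive subsets of $\overline S$ onto the nonmaximal closed prime ideals whose hull meets $\overline S$. Its inverse is $\mathfrak p\mapsto Z(\mathfrak p)\cap\overline S$. Every nonmaximal closed prime ideal arises from some $S$.

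The conjecture does hold if only countably many functions are tested at a time.

**Corollary D.** A closed ideal $\mathfrak a$ is prime and nonmaximal if and only if, for every countable set $\mathcal F\subset H^\infty\setminus\mathfrak a$, there is a nontrivial part $P(m)$ with $\mathfrak a\subset I(P(m))$ and $\mathcal F\cap I(P(m))=\emptyset$.

### Method

Two of our steps resemble parts of Suárez's proof of his extension theorem for Gleason parts [S2, §4]. He multiplies the Blaschke products of shrinking interpolating subsequences. The resulting function vanishes identically on a part and is bounded below away from it, and he uses it to turn locally defined data into a global function.

We use a similar product for compact families of parts in Proposition 2, which leads to Theorem A. Proposition 6 is a superharmonic local-to-global step, valid near the hull of any nonzero nonmaximal closed prime. Combined with an energy estimate for a quotient of Blaschke products, it gives Theorem B.

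## 2. Preliminaries

Closures are taken in $M$. By the corona theorem, $\mathbb D$ is dense in $M$. For $A\subset\mathbb D$ put $N_r(A)=\{w\in\mathbb D:\rho(w,A)<r\}$. The Blaschke product with zero sequence $A$ is $b_A$. Constants $C$ may depend on the interpolating sequence under discussion.

We use the following published results. For (F1)–(F4) see [H] and [G, Chapters VII and X]; (F3) is also [S2, Lemma 3.1].

**(F1)** The maps $L_z(\zeta)=(\zeta+z)/(1+\bar z\zeta)$ extend to a jointly continuous map $(m,\zeta)\mapsto L_m(\zeta)$ from $M\times\mathbb D$ to $M$. We have $L_m(0)=m$, $L_m(\mathbb D)=P(m)$, and $f\circ L_m\in H^\infty$ for $f\in H^\infty$. The set $G$ of points with nontrivial part is open and is the union of the closures of all interpolating sequences.

**(F2)** A sequence $S$ is interpolating if and only if it is $\rho$-separated and $\sum_{z\in S}(1-|z|)\delta_z$ is a Carleson measure. In that case
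$$C_S:=\sup_{w\in\mathbb D}\sum_{z\in S}k(w,z)<\infty .$$
Moreover, the zero set of $b_S$ in $M$ is $\overline S$, $|b_S|$ is bounded away from zero on $\mathbb D\setminus N_{1/2}(S)$, and $b_S$ vanishes identically on no part. The clopen subsets of $\overline S$ are the sets $\overline A$ with $A\subset S$.

**(F3)** If $S$ is interpolating, $x\in\overline S$ and $\delta<1$, there is $A\subset S$ with $x\in\overline A$ and $\prod_{z\in A\setminus\{w\}}\rho(w,z)>\delta$ for all $w\in A$.

**(F4)** If $f(m)=0$ and $f\circ L_m\not\equiv0$, then $f=b_1\cdots b_nh$, where the $b_j$ are interpolating Blaschke products, $h\in H^\infty$ and $h(m)\ne0$.

**(F5)** (Suárez [S1]) The set $M\setminus G$ is totally disconnected.

**(F6)** (Gorkin–Mortini [GM1]) Every closed prime ideal satisfies $\mathfrak p=I(Z(\mathfrak p))$.

Theorem A uses only (F1)–(F3).

We record three elementary facts. By (F1) and compactness,
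$$
\overline{N_r(A)}\subset\bigcup_{x\in\overline A}P(x)\qquad(0<r<1).\tag{1}
$$
The triangle inequality for the hyperbolic metric gives
$$
k(w',z)\ge\frac{1-r}{1+r}\,k(w,z)\qquad\text{if }\rho(w,w')\le r.\tag{2}
$$
The truncated Green function $g(w,z)=\min\{\log2,\ \log(1/\rho(w,z))\}$ satisfies
$$
k/2\le g\le k.\tag{3}
$$

## 3. The hull of a compact family of parts

Fix an interpolating sequence $S$. The map $x\mapsto\kappa_x$ is weak-star continuous. For $A\subset S$ and closed $X\subset\overline S$,
$$
\kappa_x(\overline A)=\lim_{S\ni w\to x}\sum_{z\in A}k(w,z),\qquad
\kappa_x(X)=\inf_{\overline A\supset X}\kappa_x(\overline A).\tag{4}
$$

**Lemma 1.** Let $\|f\|_\infty\le1$, $A\subset S$ and $0<\delta<1$. If $|f|\le\delta$ on $N_{1/2}(A)$, then
$$
\sum_{z\in A}k(w,z)\le 2C_S\,\frac{\log(1/|f(w)|)}{\log(1/\delta)}\qquad(w\in\mathbb D).
$$

*Proof.* We may assume that $A$ is finite and $f\ne0$. The continuous function $u=\sum_{z\in A}g(\cdot,z)$ is at most $C_S$, tends to zero at the unit circle, and is harmonic outside the compact set $\overline{N_{1/2}(A)}$. The nonnegative superharmonic function $C_S\log(1/|f|)/\log(1/\delta)$ is at least $C_S$ on that set. By the maximum principle it dominates $u$. Now use (3). ∎

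**Proposition 2.** Let $X\subset\overline S$ be closed and nonempty, and let $x,y\in\overline S$.

(a) If $\kappa_x(X)>0$, every $f\in J(X)$ vanishes on $P(x)$.

(b) $Z(J(X))\cap\overline S$ is the closure of $\{x\in\overline S:\kappa_x(X)>0\}$.

(c) $\kappa_x(\{x\})=1$, and $\kappa_x(\{y\})=0$ if $y\notin P(x)$.

*Proof.* (a) Assume $\|f\|_\infty\le1$ and fix $0<\delta<1$. The points $m$ with $\max_{|\zeta|\le1/2}|f(L_m(\zeta))|<\delta$ form an open neighborhood of $X$. Let $A$ be its intersection with $S$, so that $X\subset\overline A$.

Fix $\zeta\in\mathbb D$. Apply Lemma 1 at $L_w(\zeta)$ and let $w\to x$ in $S$. By (2) and (4),
$$
\frac{1-|\zeta|}{1+|\zeta|}\,\kappa_x(X)\log\frac1\delta\le2C_S\log\frac1{|f(L_x(\zeta))|}.
$$
Letting $\delta\to0$ gives $f(L_x(\zeta))=0$.

(b) By (a), the closure in question is contained in the hull. Let $x_0\in\overline S$ lie outside this closure. Choose $T\subset S$ with $x_0\in\overline T$ and $\kappa_x(X)=0$ for all $x\in\overline T$.

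As $\overline A$ decreases through the clopen neighborhoods of $X$, the continuous functions $x\mapsto\kappa_x(\overline A)$ decrease to zero on $\overline T$. By Dini's theorem there are sets $S\supset A_1\supset A_2\supset\cdots$ with $X\subset\overline{A_n}$ and
$$
\sum_{z\in A_n}k(w,z)\le2^{-n-1}\qquad(w\in T).
$$
Hence the Blaschke product $B=\prod_nb_{A_n}$ converges, and for $w\in T$,
$$
|B(w)|^2=\prod_n\prod_{z\in A_n}(1-k(w,z))\ge\tfrac12 .
$$
Thus $B(x_0)\ne0$. For $m\in X$, each $b_{A_n}\circ L_m$ vanishes at $0$, so $B\circ L_m$ has a zero of infinite order. Therefore $B\in J(X)$ and $x_0\notin Z(J(X))$.

(c) The diagonal term in (4) gives $\kappa_x(\{x\})\ge1$. For $A$ as in (F3), the inequality $k\le2\log(1/\rho)$ gives $\kappa_x(\overline A)\le1+2\log(1/\delta)$. Let $\delta\to1$.

If $y\notin P(x)$, there are functions $f$ with $\|f\|_\infty\le1$, $f(y)=0$ and $|f(x)|$ arbitrarily close to $1$. Put $A=\{z\in S:|f(z)|<1/4\}$. Then $y\in\overline A$, and $|f|\le2/3$ on $N_{1/2}(A)$ by the Schwarz–Pick lemma. Lemma 1 gives $\kappa_x(\{y\})\le C\log(1/|f(x)|)$, which is arbitrarily small. ∎

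## 4. Proof of Theorem A

### Step 1. The sequence

Normalize the length of the circle to be $1$, and regard the circle as one half-open arc starting at the point $1$. At stage $n=2,3,\dots$, divide each surviving arc into $n$ equal half-open arcs and discard the first. Call the discarded arcs *gaps of level $n$*. They have length $1/n!$.

The gaps are pairwise disjoint. Of an arc surviving stage $n$, the fraction surviving stage $N>n$ is $n/N$. So every surviving arc is covered, up to a null set, by the gaps it contains.

For a gap $Q$ with initial point $\zeta_Q$, put $z_Q=(1-|Q|)\zeta_Q$. Let $S$ be the set of these points. If $Q\ne Q'$ have levels $n\le n'$, then
$$
k(z_Q,z_{Q'})\le 4/n'.\tag{5}
$$
Indeed, for $n<n'$ we have $k(z_Q,z_{Q'})\le4|Q'|/|Q|\le4/n'$. For $n=n'$, the initial points are distinct $(n-1)!$-th roots of unity. Hence $|1-\bar z_Qz_{Q'}|\ge|z_Q-z_{Q'}|\ge2n|Q|$, and $k(z_Q,z_{Q'})\le n^{-2}$.

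By (5), $S$ is separated, and $\rho(z,S\setminus\{z\})\to1$ as $|z|\to1$ in $S$. (Such "spreading" sequences were studied by Izuchi [I].) If $\Gamma$ is an arc, the gaps with $\zeta_Q\in\Gamma$ and $|Q|\le|\Gamma|$ are disjoint and lie in the threefold enlargement of $\Gamma$. This gives the Carleson condition, so $S$ is interpolating.

Next we show that
$$
\sum_{Q'\ne Q}k(z_Q,z_{Q'})\ge\frac1{225}\qquad\text{for every gap }Q.\tag{6}
$$
The arc of length $|Q|$ immediately following $Q$ survives the stage at which $Q$ is discarded. For a gap $Q'$ inside this arc, $|1-\bar z_Qz_{Q'}|\le(2+4\pi)|Q|<15|Q|$. Hence $k(z_Q,z_{Q'})\ge|Q'|/(225|Q|)$. The lengths of these gaps sum to $|Q|$, which proves (6).

### Step 2. The measures $\kappa_x$

Put $S^*=\overline S\setminus S$. We claim that distinct points $x,y\in S^*$ lie in different parts.

Suppose that $y=L_x(\zeta)$. Choose $A\subset S$ with $x\in\overline A$ and $y\in\overline{S\setminus A}$. By (5), $L_z(\zeta)\notin N_{1/2}(S\setminus A)$ for all but finitely many $z\in A$. Letting $z\to x$ and using (F2), we get $b_{S\setminus A}(y)\ne0$. This contradiction proves the claim.

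Let $x\in S^*$. By Proposition 2(c), the only atom of $\kappa_x$ is the unit mass at $x$. In particular $\kappa_x(S)=0$, since $S$ is countable. By (6), $\kappa_x(\overline S)\ge1+1/225$. Thus
$$
\kappa_x-\delta_x\ \text{ is a nonzero nonatomic positive measure on }S^*.\tag{7}
$$

### Step 3. The prime ideal

Call a closed set $X\subset\overline S$ *invariant* if $\operatorname{supp}\kappa_x\subset X$ for every $x\in X$. By (7), $S^*$ is invariant. Intersections of invariant sets are invariant. By compactness and Zorn's lemma there is a minimal nonempty invariant set $X\subset S^*$.

By (7), $X$ is uncountable. Being an infinite closed subset of the Stone–Čech compactification of a countable discrete set, it has $2^{2^{\aleph_0}}$ points.

Let $\mathfrak p=J(X)$. This is a proper closed ideal. It is not maximal, since its hull contains $X$. It is not zero: each $w\in S$ is isolated in $\overline S$ and has $\kappa_w(X)=0$, so $w\notin Z(\mathfrak p)$ by Proposition 2(b).

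To see that $\mathfrak p$ is prime, let $f_1f_2\in\mathfrak p$. The closed sets
$$
X_i=\{x\in X:f_i\circ L_x\equiv0\}\qquad(i=1,2)\tag{8}
$$
cover $X$. One of them, say $X_1$, therefore has nonempty interior $W$ relative to $X$.

The measures $\kappa_x$, $x\in X$, form a weak-star continuous family of measures on $X$. Hence $\{x\in X:\kappa_x(W)>0\}$ is open in $X$. By Proposition 2(a), applied to $X_1$, this set is contained in $X_1$, and so in $W$. This says that $X\setminus W$ is invariant. By minimality $W=X$, so $f_1\in\mathfrak p$.

### Step 4. Comparison with the ideals of parts

Let $m\in M\setminus\mathbb D$. By Step 2, $P(m)\cap\overline S$ has at most one point. We claim that
$$
Z(I(P(m)))\cap\overline S=P(m)\cap\overline S.\tag{9}
$$
This is clear if $P(m)=\{m\}$.

Otherwise there is an interpolating sequence $S_1\supset S$ with $m\in\overline{S_1}$. Indeed, if $m\notin\overline S$, take an interpolating sequence with $m$ in its closure and adjoin to $S$ those of its points where $|b_S|>|b_S(m)|/2$. The union is separated and satisfies the Carleson condition.

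Apply Proposition 2(b) and (c) to $S_1$ and the set $\{m\}$. They show that $Z(I(P(m)))\cap\overline{S_1}$ lies in the closure of $P(m)\cap\overline{S_1}$. Intersecting with the clopen subset $\overline S$ of $\overline{S_1}$ gives (9).

If $I(P(m))\subset\mathfrak p$, then the left side of (9) contains the infinite set $X$, which is impossible. For $m\in\mathbb D$ we have $I(P(m))=0\ne\mathfrak p$. So $\mathfrak p$ is not the ideal of any part.

Finally, the parts $P(x)$, $x\in X$, are distinct and lie in $Z(\mathfrak p)$. If $x\in X\cap\overline{P(m)}$ with $m\notin\mathbb D$, then (9) gives $P(x)=P(m)$. ∎

## 5. Prime ideals and superharmonic functions

In this section $\mathfrak p$ is a closed prime ideal, neither zero nor maximal, and $E=Z(\mathfrak p)$. We first collect some standard consequences of (F4)–(F6).

**Lemma 3.** The set $E$ is a union of parts, $E\cap\mathbb D=\emptyset$, and $E\cap G$ is dense in $E$.

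*Proof.* The Banach algebra $H^\infty/\mathfrak p$ is an integral domain, so its spectrum $E$ is connected by Shilov's idempotent theorem. By (F6), $E$ is not a point. Hence $\mathfrak p$ contains no interpolating Blaschke product, since the zero set of such a product is totally disconnected.

If $m\in E$, $f\in\mathfrak p$ and $f\circ L_m\not\equiv0$, then (F4) and primeness would put an interpolating Blaschke product in $\mathfrak p$. Thus $E$ is a union of parts. It misses $\mathbb D$ because $\mathfrak p\ne0$.

Suppose that some point had a compact neighborhood in $E$ disjoint from $G$. By (F5), this neighborhood is totally disconnected. The point would then have arbitrarily small neighborhoods that are clopen in $E$. This is impossible in a connected space with more than one point. ∎

Let $\mathcal S$ be the cone of nonnegative superharmonic functions on $\mathbb D$ (not identically $+\infty$). We say that *$v\to\infty$ at $E$* if for every $N$ there is a neighborhood $U$ of $E$ in $M$ with $v\ge N$ on $U\cap\mathbb D$.

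Every $v\in\mathcal S$ has a Riesz decomposition
$$
v(w)=\int\log\frac1{\rho(w,z)}\,d\mu(z)+h(w),
$$
with $\mu\ge0$ and $h\ge0$ harmonic. Its circular mean
$$
\widetilde v(w):=\frac1{2\pi}\int_0^{2\pi}v\bigl(L_w(e^{it}/2)\bigr)\,dt=\int g(w,z)\,d\mu(z)+h(w)\tag{10}
$$
is finite and at most $v(w)$.

The next lemma is an elementary instance of the familiar technique of atomizing a Riesz measure.

**Lemma 4.** For each $v\in\mathcal S$ there is a nonzero $F\in H^\infty$ with $\|F\|_\infty\le1$ such that $u=\log(1/|F|)$ satisfies
$$\widetilde u\le C(1+\widetilde v),\qquad\widetilde v\le C(1+\widetilde u).$$

*Proof.* Put $r_n=1-2^{-n}$. For $n\ge1$, move the part of $\mu$ in $\{r_{n-1}\le|z|<r_n\}$ radially to the circle $|z|=r_n$, sending $0$ to $r_1$. Call the resulting finite measure $\mu_n$. Points move a bounded hyperbolic distance. By (2), $\sum_n\int k(w,\cdot)\,d\mu_n$ is therefore comparable to $\int k(w,\cdot)\,d\mu$, uniformly in $w$.

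Parametrize each circle by $t\in[0,2\pi)$. Let $\nu_n$ be the measure whose distribution function is the integer part of the distribution function of $\mu_n$. It is a finite sum of unit masses, and the two distribution functions differ by at most $1$.

The total variation of $t\mapsto k(w,r_ne^{it})$ is at most twice its maximum. Integration by parts therefore gives
$$
\left|\int k(w,\cdot)\,d(\mu_n-\nu_n)\right|\le3\max_{|z|=r_n}k(w,z)\le\frac{12\,(1-|w|)\,2^{-n}}{\max\{1-|w|,\,2^{-n}\}^2}.
$$
The sum of the right side over $n$ is bounded independently of $w$.

Taking $w=0$ shows that $\sum_n\nu_n$ is the zero-counting measure of a Blaschke product $B$. Let $F=Be^{-H}$, where $H$ is analytic with real part $h$. The inequalities follow from (3) and (10). ∎

**Lemma 5.** If $v_1,v_2\in\mathcal S$ and $v_1+v_2\to\infty$ at $E$, then $v_1\to\infty$ at $E$ or $v_2\to\infty$ at $E$.

*Proof.* If $U\supset E$ is open, then
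$$\{m\in M:L_m(\zeta)\in U\text{ for all }|\zeta|\le1/2\}$$
is open by (F1) and contains $E$ by Lemma 3. Consequently a function $v\in\mathcal S$ tends to $\infty$ at $E$ if and only if $\widetilde v$ does.

Choose $F_i$ for $v_i$ by Lemma 4. Then $\log(1/|F_1F_2|)\to\infty$ at $E$, so $F_1F_2\in I(E)=\mathfrak p$. Hence some $F_i\in\mathfrak p$. For this $i$, $\log(1/|F_i|)\to\infty$ at $E$. By Lemma 4 again, $v_i\to\infty$ at $E$. ∎

We now pass to functions defined only on shrinking neighborhoods of $E$.

**Proposition 6.** Let $T_1,T_2\subset\mathbb D$ be sets whose closures both meet $E$. Then the following statement is false:

$(\ast)$ For every $\varepsilon>0$ there are an open set $U\supset E$ and nonnegative superharmonic functions $v_1,v_2$ on $U\cap\mathbb D$ such that $v_1+v_2\ge1$ there and $v_i\le\varepsilon$ on $T_i\cap U$ for $i=1,2$.

*Proof.* Assume $(\ast)$, fix $\varepsilon$, and take the corresponding $U,v_1,v_2$. By compactness there are nonzero $f_1,\dots,f_l\in\mathfrak p$, of norm at most $1$, with no common zero on $M\setminus U$. Put
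$$q=c\min_j\log(1/|f_j|),$$
where $c>0$ is so small that $q<\varepsilon$ on $M\setminus U$. The function $q:M\to[0,\infty]$ is continuous, equals $\infty$ on $E$, and is superharmonic on $\mathbb D$. Define
$$
V_i^\varepsilon=\begin{cases}\min\{v_i+\varepsilon,\ q\}&\text{on }U\cap\mathbb D,\\ q&\text{on }\mathbb D\setminus U.\end{cases}
$$
This function equals $q$ on the open set $\{q<\varepsilon\}\cap\mathbb D$, which contains $\mathbb D\setminus U$. Hence $V_i^\varepsilon\in\mathcal S$. Also $V_i^\varepsilon\le2\varepsilon$ on all of $T_i$, and $V_1^\varepsilon+V_2^\varepsilon\ge1$ on $U\cap\{q>1\}\cap\mathbb D$. Note that $U\cap\{q>1\}$ is a neighborhood of $E$.

Let $V_i$ be the sum of the $V_i^\varepsilon$ over $\varepsilon=2^{-n}$, $n\ge1$. Then $V_i\le2$ on $T_i$. So $V_i\in\mathcal S$, and $V_i$ does not tend to $\infty$ at $E$. But $V_1+V_2\to\infty$ at $E$, contradicting Lemma 5. ∎

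## 6. Proof of Theorem B

Let $dA$ be area measure. For a nonnegative function $\sigma$ on $\mathbb D$, write
$$
\mathcal G\sigma(w)=\int_{\mathbb D}\log\frac1{\rho(w,\xi)}\,\sigma(\xi)\,dA(\xi).
$$
We need a meromorphic function whose spherical energy is concentrated near a given interpolating sequence. We obtain it by pairing each zero with a nearby pole of the same modulus.

**Lemma 7.** Let $S\subset\{|z|\ge1/2\}$ be interpolating and let $b=b_S$. There is a Blaschke product $d$, having no common zero with $b$ in $M$, with the following property. If $\psi=b/d$ and $\sigma=|\psi'|^2/(1+|\psi|^2)^2$, then
$$
\sup_{\mathbb D}\mathcal G\sigma<\infty,\qquad
\lim_{r\to1}\ \sup_{\mathbb D}\mathcal G\bigl(\sigma1_{\mathbb D\setminus N_r(S)}\bigr)=0.
$$

*Proof.* Fix $0<\eta\le1/4$ such that distinct points of $S$ are at $\rho$-distance greater than $3\eta$. For $z\in S$ choose $z'$ with $|z'|=|z|$ and $\rho(z,z')=\eta$. By (2) and (F2), the points $z$ and $z'$ together form an interpolating sequence. Let $d$ be the Blaschke product with zeros $z'$. Then $b$ and $d$ have no common zero in $M$.

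We claim that
$$
(1-|w|^2)^2\sigma(w)\le C\sum_{z\in S}k(w,z)^{3/2}\qquad(w\in\mathbb D).\tag{11}
$$
Since $\sqrt\sigma=|b'd-bd'|/(|b|^2+|d|^2)$ and the denominator is bounded below, the left side of (11) is bounded. This proves (11) on $N_{1/2}(S)$.

Let $w\notin N_{1/2}(S)$. The logarithmic derivative of the Blaschke factor with zero $\xi$ is
$$
\ell(w,\xi)=\frac{1-|\xi|^2}{(w-\xi)(1-\bar\xi w)}.
$$
Move $\xi$ from $z$ to $z'$ along the shorter arc of the circle $|\xi|=|z|$. This arc has length at most $C(1-|z|^2)$, and the numerator of $\ell$ is constant on it.

On the arc we have $\rho(w,\xi)\ge1/4$. Together with (2), this shows that $|w-\xi|$ and $|1-\bar\xi w|$ are both comparable to $|1-\bar zw|$. Differentiating along the arc gives
$$
|\ell(w,z)-\ell(w,z')|\le C\frac{(1-|z|^2)^2}{|1-\bar zw|^3}.
$$
Put
$$\alpha_z=\frac{1-|z|^2}{|1-\bar zw|},\qquad\beta_z=\frac{1-|w|^2}{|1-\bar zw|},$$
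so that $\alpha_z\le2$ and $\alpha_z\beta_z=k(w,z)$. From $\sqrt\sigma\le|\psi'/\psi|$ and the Cauchy–Schwarz inequality,
$$
(1-|w|^2)^2\sigma(w)\le C\Bigl(\sum_z\alpha_z^2\beta_z\Bigr)^2\le C\Bigl(\sum_z\alpha_z^{3/2}\beta_z^{1/2}\Bigr)\Bigl(\sum_z\alpha_z^{5/2}\beta_z^{3/2}\Bigr).
$$
The last sum is at most $2\sum_zk(w,z)^{3/2}$. Because $S$ is separated, the preceding sum is at most
$$
C(1-|w|^2)^{1/2}\int_{\mathbb D}\frac{(1-|\xi|^2)^{-1/2}}{|1-\bar\xi w|^2}\,dA(\xi).
$$
This is bounded, since the integral is $O((1-|w|^2)^{-1/2})$ by the standard estimate [HKZ, Theorem 1.7]. This proves (11).

Now fix $z\in S$ and $0\le r<1$. A Möbius change of variables, followed by averaging over circles, gives
$$
\int_{\rho(\xi,z)\ge r}\log\frac1{\rho(w,\xi)}\,\frac{k(\xi,z)^{3/2}\,dA(\xi)}{(1-|\xi|^2)^2}
=\int_{|\xi|\ge r}\log\frac1{\max\{|\xi|,\rho(w,z)\}}\,\frac{dA(\xi)}{(1-|\xi|^2)^{1/2}}.
$$
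The logarithm on the right is at most $Ck(w,z)(1+\log(1/|\xi|))$, as one sees by treating $\rho(w,z)\ge1/2$ and $\rho(w,z)<1/2$ separately. So the integral is at most $Ck(w,z)e(r)$, where
$$
e(r)=\int_{r\le|\xi|<1}\frac{1+\log(1/|\xi|)}{(1-|\xi|^2)^{1/2}}\,dA(\xi).
$$
Summing over $z$ and using (11), we get $\mathcal G(\sigma1_{\mathbb D\setminus N_r(S)})\le CC_S\,e(r)$. Since $e(0)<\infty$ and $e(r)\to0$ as $r\to1$, both assertions follow. ∎

*Proof of Theorem B.* The theorem is trivial for maximal ideals. For the zero ideal it follows from the density of $\mathbb D$. So let $\mathfrak p$ and $E$ be as in Section 5. Suppose that $f\notin\mathfrak p$, $\|f\|_\infty\le1$, and $f=0$ on a nonempty relatively open set $O\subset E$.

**Step 1. Choice of $\psi$.** By Lemma 3 there is $x_0\in O\cap G$, and $x_0\notin\mathbb D$. Take an interpolating sequence $S$ with $x_0\in\overline S$. By intersecting it with a small neighborhood of $x_0$, we arrange that $S\subset\{|z|\ge1/2\}$ and $\overline S\cap E\subset O$.

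For $x\in\overline S\cap E$, the map $L_x$ is continuous with values in $E$. Hence $f\circ L_x$ vanishes near $0$, and so vanishes identically. Since $E$ is a union of parts, (1) gives
$$
f=0\quad\text{on }E\cap\overline{N_r(S)}\qquad(0<r<1).\tag{12}
$$
Let $b,d,\psi,\sigma$ be as in Lemma 7. The quotient $\psi$ is a continuous map from $M$ to the Riemann sphere.

**Step 2. $\psi$ is not constant on $E\cap\{f\ne0\}$.** Otherwise some nontrivial linear combination $\lambda b+\lambda'd$ vanishes on this set. Then $f(\lambda b+\lambda'd)\in I(E)=\mathfrak p$, so $\lambda b+\lambda'd\in\mathfrak p$. Evaluation at $x_0$ gives $\lambda'=0$. Thus $b$ vanishes on $P(x_0)\subset E$, contrary to (F2).

We can therefore choose $y_1,y_2\in E$ and $0<t<1$ with $|f(y_i)|>t$ and $\psi(y_1)\ne\psi(y_2)$. Take a smooth function $\chi$ from the sphere to $[0,1]$ that equals $0$ near $\psi(y_1)$ and $1$ near $\psi(y_2)$. Put
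$$
T_1=\{w\in\mathbb D:|f(w)|>t,\ \chi(\psi(w))=0\},
$$
$$
T_2=\{w\in\mathbb D:|f(w)|>t,\ \chi(\psi(w))=1\}.
$$
Then $y_i\in\overline{T_i}$. We shall verify $(\ast)$ for these sets.

**Step 3. The energy near $E$ has small potential on $T_1\cup T_2$.** Let $C_0=\sup\mathcal G\sigma$. For $0<\delta<1$,
$$
\mathcal G\bigl(\sigma1_{\{|f|\le\delta\}}\bigr)\le C_0\frac{\log(1/|f|)}{\log(1/\delta)}.\tag{13}
$$
Indeed, let $Y\subset\mathbb D\cap\{|f|\le\delta\}$ be compact. The potential $\mathcal G(\sigma1_Y)$ is continuous, is at most $C_0$, is harmonic off $Y$, and tends to zero at the circle. The maximum principle bounds it by the right side of (13). Monotone convergence gives (13).

Given $\varepsilon>0$, choose $r$ so that $\mathcal G(\sigma1_{\mathbb D\setminus N_r(S)})\le\varepsilon$. Choose $\delta$ so that $C_0\log(1/t)/\log(1/\delta)\le\varepsilon$. By (12), the open set
$$
U=M\setminus\bigl(\overline{N_r(S)}\cap\{|f|\ge\delta\}\bigr)
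$$
contains $E$. Each point of $U\cap\mathbb D$ lies outside $N_r(S)$ or satisfies $|f|<\delta$. Hence the potential $u=\mathcal G(\sigma1_{U\cap\mathbb D})$ is at most $2\varepsilon$ on $T_1\cup T_2$.

**Step 4. The contradiction.** Since $\psi$ is meromorphic and $\chi$ is smooth on the sphere, the conformal transformation rule for the Laplacian gives $|\Delta(\chi\circ\psi)|\le C_1\sigma$. Here $C_1$ depends only on $\chi$.

The function $u$ is continuous, and $\Delta u=-2\pi\sigma$ on $U\cap\mathbb D$ in the sense of distributions. Therefore
$$
v_1=\chi\circ\psi+C_1u,\qquad v_2=1-\chi\circ\psi+C_1u
$$
are nonnegative and superharmonic on $U\cap\mathbb D$. They satisfy $v_1+v_2\ge1$, and $v_i\le2C_1\varepsilon$ on $T_i\cap U$.

The sets $T_i$ and the constant $C_1$ do not depend on $\varepsilon$. So $(\ast)$ holds, contradicting Proposition 6. ∎

## 7. The classification

*Proof of Theorem C.* Let $X\subset\overline S$ be full and transitive. The closed ideal $J(X)$ is proper and nonmaximal, because its hull contains a nontrivial part.

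Suppose $f_1f_2\in J(X)$ and define $X_1,X_2$ by (8). One of these sets, say $X_1$, has nonempty interior in $X$. By transitivity, $\{x\in X:\kappa_x(X_1)>0\}$ is dense in $X$. By Proposition 2(a), it is contained in the closed set $X_1$. Hence $X_1=X$, and $J(X)$ is prime.

Fullness and Proposition 2(c) give $\{x\in\overline S:\kappa_x(X)>0\}=X$. By Proposition 2(b), $Z(J(X))\cap\overline S=X$.

Conversely, let $\mathfrak p$ be a nonmaximal closed prime with hull $E$. Then $E$ is a union of parts and meets $G$. This follows from Lemma 3 if $\mathfrak p\ne0$, and is obvious if $\mathfrak p=0$. So $E$ meets the closure of some interpolating sequence.

Let $S$ be any such sequence and put $X=E\cap\overline S$. Let $V=X\cap\overline A$, with $A\subset S$, be nonempty. We claim that
$$
J(V)=\mathfrak p.\tag{14}
$$
The inclusion $\mathfrak p\subset J(V)$ holds because $E$ is a union of parts.

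For the other inclusion, (F2), (1) and the density of $\mathbb D$ give $c>0$ such that
$$\{m\in M:|b_A(m)|<c\}\subset\bigcup_{x\in\overline A}P(x).$$
If one of these parts $P(x)$ meets $E$, then $x\in V$. Thus every $f\in J(V)$ vanishes on the nonempty relatively open subset $E\cap\{|b_A|<c\}$ of $E$. By Theorem B, $f\in\mathfrak p$. This proves (14).

By (14) and Proposition 2(b), $\{x\in\overline S:\kappa_x(V)>0\}$ is a dense subset of $X$. The sets $V$ form a base for the topology of $X$, so $X$ is transitive. Taking $V=X$ shows that $X$ is full and that $J(X)=\mathfrak p$. ∎

*Proof of Corollary D.* Let $\mathfrak a$ be a nonmaximal closed prime with hull $E$. By Theorem B, the set $E\cap\{f\ne0\}$ is open and dense in $E$ for each $f\in\mathcal F$. So is $E\cap G$, by (F1) and Lemma 3 (or by the density of $\mathbb D$, if $\mathfrak a=0$). By Baire's theorem these sets have a common point $m$. Then $P(m)\subset E$, and this part has the required properties.

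Conversely, suppose that the condition holds. Then $\mathfrak a$ lies in the ideal of a nontrivial part, so it is proper and nonmaximal. If $f_1,f_2\notin\mathfrak a$, apply the condition to $\mathcal F=\{f_1,f_2\}$. Since $I(P(m))$ is prime, $f_1f_2\notin I(P(m))$, and hence $f_1f_2\notin\mathfrak a$. ∎
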